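\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate,geometry,hyperref}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\CC}{\mathcal{C}}

\title[Minimax Rates for Panel Data Models]{Minimax Rates for Panel Data Models with Approximately Low-rank Unobserved Heterogeneity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines how accurately the slopes of a linear panel model can be estimated when the unobserved heterogeneity is close to a matrix of rank $r$ whose factors have arbitrary strength. For fixed $r$ and independent errors with bounded variances, uniform $\sqrt{NT}$-consistency is possible if and only if the regressors satisfy the usual noncollinearity condition. No relation between $N$ and $T$ is needed. For arbitrary $r$ and Gaussian errors, we obtain upper and lower bounds for every design which agree up to constant factors in the error and in the rank. For standard designs the minimax rate is $r/(\sqrt{NT}\log(er))$ plus an approximation term. It is attained under four moments, without knowing the rank, the approximation error, or the variance. If the errors can be dependent, the optimal rate is the same without the logarithm.
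\end{abstract}

\section{Introduction}
In a panel with many individuals and many periods, omitted variables can be controlled for when they form a matrix of approximately low rank. The model studied here is
\begin{equation}\label{model}
Y=X(\beta)+\Gamma^l+\Gamma^d+E,\qquad \rank(\Gamma^l)\le r,\quad |\Gamma^d|_*\le d.
\end{equation}
All matrices are $N\times T$, $X(b)=b_1X_1+\dots+b_KX_K$, and $|\cdot|_*$ is the nuclear norm. The outcome $Y$ and the regressors $X_1,\dots,X_K$ are observed. The heterogeneity $\Gamma=\Gamma^l+\Gamma^d$ can depend on the regressors in any way, and $E$ is a centered error. We write $n=\min(N,T)$.

When $d=0$, $r$ is fixed, and the factors are strong, least squares is analyzed in \cite{Bai,MW15}. Without strong factors, its guaranteed rate is $1/\sqrt n$, which is also the rate of the convex estimator in \cite{MW18}. Beyhum and Gautier \cite{BG} allow $d>0$ and a growing rank. Under a compatibility condition and with $d=O(r\sqrt{\max(N,T)})$, their Theorem 2 gives the rate $r/\sqrt n$ for a square-root nuclear norm penalized estimator. This becomes $r/n$ if the operator norms of the regressors are as small as those of noise matrices.

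Armstrong, Weidner, and Zeleneev \cite{AWZ} reach $1/n$ for fixed $r$, uniformly in the strength of the factors, when the regressors have an idiosyncratic component (see also \cite{CM}). This is the parametric rate only if $N$ and $T$ are of the same order. Zhu \cite{Zhu} reaches $1/\sqrt{NT}$ for fixed $r$ when the errors are iid Gaussian and the regressor is a low-rank matrix plus Gaussian noise unrelated to $\Gamma$. The results of \cite{BG2,CF,FLP} need the factors to be detectable. As far as we know, the optimal rate has not been found for general regressors or for a growing rank.

This paper makes four contributions, none of which restricts the strength of the factors or the ratio $N/T$.
\begin{enumerate}[(1)]
\item For fixed $r$ and $d=0$, the minimax rate is the inverse of the distance from the regressors to the matrices of rank $2r$. This holds for every design, with independent heteroskedastic errors having only two moments (Theorem \ref{th:fixed}).
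\item For all $r$, $d$, and designs, the Gaussian minimax rate is given by a modulus of identification at the noise level $\sigma r/\log(er)$, up to a constant factor in the rank (Theorem \ref{th:all}).
\item For standard designs and all $r$ up to a constant fraction of $n$, the minimax rate is
\begin{equation}\label{rate}
\frac1{\sqrt{NT}}\left(\frac{\sigma r}{\log(er)}+\frac d{\sqrt n}\right).
\end{equation}
It is attained adaptively under four moments (Theorem \ref{th:adapt}).
\item With dependent errors, the minimax rate is \eqref{rate} without the logarithm (Theorem \ref{th:dep}).
\end{enumerate}

Several of our tools have precedents. Estimators built from pairwise tests go back to \cite{LeCam,Birge}, and rates expressed by a modulus to \cite{DL}. Deconvolved characteristic functions are used to locate a null distribution in \cite{CJ,KG}, and our second test is a matrix version of that idea. Logarithmic gains and lower bounds by moment matching appear in \cite{CL} and, for Schatten norms, in \cite{TV}. Our first test is related to Girko's Hermitization and to the second-moment analysis of determinants in \cite{BCG}.

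Our assumptions and those of \cite{BG} are not nested. We need no compatibility condition, but we exclude predetermined regressors. Our estimators serve to establish rates, and we make no claim about their computing time or limit distribution.

\section{Preliminaries}
For a matrix $M$, $s_1(M)\ge s_2(M)\ge\dots$ are the singular values, completed by zeros, and $|M|_2$ and $|M|_{\op}$ are the Frobenius and operator norms. For $b\in\R^K$, $|b|$ is the maximum norm. A \emph{frame} is a matrix with orthonormal columns. The letter $G$ denotes an auxiliary matrix with iid standard normal entries. Constants $c,C>0$ can change from line to line.

We condition on the regressors and on $\Gamma$, so both are treated as nonrandom. The set of matrices $\Gamma$ allowed by \eqref{model} is $\mathcal G(r,d)$, where $r\ge1$ and $d\ge0$. Let
$$\epsilon=\frac{\sigma r}{\log(er)},$$
and let $\|\cdot\|$ be the unitarily invariant norm with unit ball $\{B+F:\ |B|_*\le d,\ |F|_2\le\epsilon\}$. Define
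$$\tau_j(M)=\min_{\rank A\le j}|M-A|_2,\qquad \delta_j(M)=\min_{\rank A\le j}\|M-A\|.$$
Both minima are attained by deleting the $j$ largest singular values. Both functions are continuous and homogeneous, and
\begin{equation}\label{subadd}
\delta_{j+j'}(M+M')\le\delta_j(M)+\delta_{j'}(M'),
\end{equation}
with the same inequality for $\tau$. We use freely Weyl's inequality $s_{j+j'-1}(M+M')\le s_j(M)+s_{j'}(M')$ and the standard facts on matrices and Gaussian matrices in \cite{Bhatia,Ver}. Each theorem uses one of the following conditions.

\begin{assumption}\label{as:E}
The entries of $E$ are centered, $\sigma>0$, and one of the following holds:
\begin{enumerate}[\textup{(}i\textup{)}]
\item\label{E2} the entries are independent with variances at most $\sigma^2$;
\item\label{EG} the entries are iid $\mathcal N(0,\sigma^2)$;
\item\label{E4} the entries are independent with variance $\sigma^2$, and $\E[E_{it}^4]\le m_4\sigma^4$;
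\item\label{ED} $\E\langle A,E\rangle^2\le\sigma^2|A|_2^2$ for all $A$, and $\E|U^\top EV|_{\op}\le\sigma\sqrt n$ for all nonrandom frames $U,V$ with $n$ columns.
\end{enumerate}
\end{assumption}
Condition \eqref{ED} allows serial and cross-sectional dependence. By the usual net argument, it holds whenever $E$ is a sub-Gaussian vector in $\R^{NT}$, with $\sigma$ a multiple of the sub-Gaussian norm.

\section{Estimators}
\subsection{From tests to an estimator}\label{s:ladder}
Fix $\eta\in(0,1/2]$ and a geometric sequence of \emph{levels} $h$ with ratio 2. Let $[b]_h$ be obtained by rounding the coordinates of $b$ down to multiples of $\eta h$. Each level has a finite symmetric set $\DD_h\subset\eta h\mathbb Z^K\setminus\{0\}$.

For each unordered pair $\{g,g'\}$ of lattice points with $g'-g\in\DD_h$, one test selects $g$ or $g'$. It uses a statistic $S$ built from $Z=X(g'-g)$, for a fixed orientation of the pair, and it selects the point $b$ with the smaller $|S(Y-X(b))|$. We say that $b$ \emph{passes} level $h$ if $[b]_h$ is selected in all its tests. Clearly,
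\begin{equation}\label{exclude}
\text{if $b$ and $b'$ both pass level $h$, then }[b]_h-[b']_h\notin\DD_h.
\end{equation}
For two of the theorems, passing also requires an inequality given in the proof.

Let $\CC_h$ be the set of points which pass all levels $h'\ge h$. These sets are nested, and they are bounded in all our applications. The estimator $\widehat\beta$ is the lexicographically smallest point in the intersection of the closures of the nonempty $\CC_h$, and is $0$ if they are all empty.

Only $\#\DD_h$ tests decide whether $\beta$ passes level $h$. Each compares the residuals $M+E$ and $M\pm Z+E$, where
\begin{equation}\label{M}
M=\Gamma+X(\beta-[\beta]_h).
\end{equation}
We call a test \emph{correct} if it selects the residual $M+E$.

\subsection{A test based on determinants}
Fix integers $r'\ge1$ and $j_0\ge0$, and suppose that $\theta=\tau_{j_0}(Z)>0$. Let $U,V$ contain the singular vectors of $Z$ with index larger than $j_0$ and nonzero singular value. Put $D=U^\top ZV/\theta$, $a=2r'+3$, and
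$$B_x(R)=D^{-1}+\frac{xa}{\theta}U^\top RV,\qquad \Theta_x(R)=\log\det\left(I+B_x(R)^\top B_x(R)\right).$$
The statistic $S(R)$ is the median of $\Theta_{x+1}(R)-\Theta_x(R)$ over $x=0,1,\dots,16r'$.

\begin{proposition}\label{p:det}
There exist $\Lambda$ and $C$, depending only on $r'$, with the following property. If $s_{j_0+1}(Z)\le\theta/\Lambda$, $\tau_{r'}(M)\le\theta/\Lambda$, and Assumption \ref{as:E} \eqref{E2} holds, then the test is correct with probability at least $1-C\sigma^2/\theta^2$.
\end{proposition}
The test relies on two properties of minors. They are estimated without bias under independence, and a matrix of rank $r'$ enters them only through polynomials of degree $r'$.

\subsection{Tests based on eigenvalues}
Let $z_j=s_j(Z)$ and let $U,V$ contain the first $p$ singular vectors of $Z$. A vector $w\in[0,\infty)^p$ is a \emph{weight of mass} $k>0$ if $w_jz_j\le1$ for all $j$ and $\sum_jw_jz_j=k$. With $W=\mathrm{diag}(w)$ and $\zeta=(1+\ii)/2$, define the Hermitian matrix
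$$\HH(R)=W^{1/2}\left(\zeta\,U^\top RV+\bar\zeta\,V^\top R^\top U\right)W^{1/2}.$$
Then $\HH(Z)=\mathrm{diag}(w_jz_j)$ and $\rank\HH(R)\le2\rank R$. By H\"older's inequality,
\begin{equation}\label{holder}
|\HH(R)|_*\le\sqrt2\min\left(|w|_\infty|R|_*,\ |w|_2|R|_2\right).
\end{equation}
We call $M$ \emph{negligible} if $M=A+B$ with $\rank A\le k/800$ and $|\HH(B)|_*\le k/30$. Consider the entire function
\begin{equation}\label{f}
f(x)=\int_0^x\frac{2(1-\cos u)}{u^2}\,du=\int_{-1}^1(1-|s|)\frac{e^{\ii sx}-1}{\ii s}\,ds.
\end{equation}
On $\R$ it is odd, nondecreasing, 1-Lipschitz, and bounded by $\pi$. For $v\ge0$, let
$$S_v(R)=\E_G\left[\tr f\left(\HH(R)+\ii\sqrt v\,\HH(G)\right)\right].$$
This is real by the symmetry of $G$. The imaginary noise cancels, on average, Gaussian errors of variance $v$. We use three tests.
\begin{enumerate}[(a)]
\item The statistic is $S_{\sigma^2}$.
\item Let $v$ increase from $0$ in steps of $1/(|w|_\infty|w|_1)$. Stop as soon as $|S_v|>k/4$ for one of the two residuals, and use this $S_v$. Select arbitrarily if this never happens. This test does not use $\sigma$.
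\item The statistic is $\tr\psi(\HH(R))$, where $\psi(x)=\max(-2,\min(x,2))$.
\end{enumerate}

\begin{proposition}\label{p:spec}
Let $M$ be negligible.
\begin{enumerate}[\textup{(}a\textup{)}]
\item Under Assumption \ref{as:E} \eqref{EG}, if $\sigma|w|_2\le\ell$ and $\sigma^2|w|_\infty^2\le\ell$, then test \textup{(a)} fails with probability at most $C\ell^2e^{10\ell}/k^2$, where $C$ is absolute.
\item Under Assumption \ref{as:E} \eqref{E4}, if $\sigma\sqrt p\,|w|_\infty\le\ell\le p$, then test \textup{(b)} satisfies the same bound, with $C$ depending on $m_4$.
\item Test \textup{(c)} is correct whenever $|\HH(E)|_{\op}\le1$ and $|\tr\HH(E)|\le k/10$.
\end{enumerate}
\end{proposition}
The mass must be of order at least $r$, and $\ell$ can then be a small multiple of $\log(er)$. This is the source of the logarithm in \eqref{rate}.

\subsection{A bound on the standard deviation}
Let $q=\lfloor n/(4K+8)\rfloor$. Choose a frame $U_0$ with $8q$ columns which is orthogonal to the first $4q$ columns of every regressor. Let $Y_0$ consist of the first $4q$ columns of $U_0^\top Y$, and put $\widehat\sigma=s_q(Y_0)/\sqrt q$.

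\begin{proposition}\label{p:sigma}
Under Assumption \ref{as:E} \eqref{E4}, if $r\le q/4$, then $\sigma\le\widehat\sigma\le C(\sigma+d/n^{3/2})$ with probability at least $1-C/n$, where $C$ depends on $K$ and $m_4$.
\end{proposition}

\section{Results}
\subsection{Fixed rank}
Define
$$\underline\tau=\min_{|b|=1}\tau_{2r}(X(b)).$$
If $\underline\tau=0$, some $X(b)$ with $b\ne0$ is a difference of two matrices of rank at most $r$, and $\beta$ is not identified.

\begin{theorem}\label{th:fixed}
Suppose that $\underline\tau>0$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item There is an estimator, which uses only the data and $r$, such that under Assumption \ref{as:E} \eqref{E2}, for all $\beta$, $\Gamma$, and $u>0$,
$$\PP\left(\tau_{2r}\big(X(\widehat\beta-\beta)\big)>u\sigma+C|\Gamma^d|_2\right)\le\frac C{u^2},$$
where $C$ depends only on $K$ and $r$. Outside this event, $|\widehat\beta-\beta|\le(u\sigma+C|\Gamma^d|_2)/\underline\tau$.
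\item Under Assumption \ref{as:E} \eqref{EG}, every estimator satisfies
$$\sup_{\beta,\ \Gamma\in\mathcal G(r,0)}\PP\left(|\widehat\beta-\beta|\ge\frac{\sigma}{4\underline\tau}\right)\ge0.4.$$
\end{enumerate}
\end{theorem}
Hence, for fixed $r$ and $d=0$, a uniformly $\sqrt{NT}$-consistent estimator exists if and only if $\underline\tau/\sqrt{NT}$ is bounded away from zero. This is the noncollinearity condition of \cite{MW15}. The regressors need no idiosyncratic component. For example, the staggered treatment $X_{1it}=1\{t/T>i/N\}$ satisfies the condition. The errors can be heteroskedastic, and their operator norm is not restricted.

\subsection{Arbitrary rank and arbitrary regressors}
Define the modulus
$$\omega_j=\sup\{|b|:\ \delta_j(X(b))\le1\}.$$
It is the largest change in $\beta$ whose effect on $Y$ is the sum of a matrix of rank at most $j$, a matrix of nuclear norm at most $d$, and a matrix of Frobenius norm at most $\epsilon$.

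\begin{theorem}\label{th:all}
Let Assumption \ref{as:E} \eqref{EG} hold, and put $r_*=8000Kr$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item Let $\alpha\in(0,1)$ and $\omega_{r_*}<\infty$. There is an estimator, which uses $r,d,\sigma,\alpha$, such that for all $\beta$ and $\Gamma\in\mathcal G(r,d)$, with probability at least $1-\alpha$,
$$\delta_{r_*}\big(X(\widehat\beta-\beta)\big)\le C,\qquad\text{hence}\qquad|\widehat\beta-\beta|\le C\omega_{r_*}.$$
The constant $C$ depends only on $K$ and $\alpha$.
\item For every $b$ with $\delta_r(X(b))\le1/400$, every estimator satisfies
$$\sup_{\beta,\ \Gamma\in\mathcal G(r,d)}\PP\left(|\widehat\beta-\beta|\ge|b|/2\right)\ge0.45.$$
\end{enumerate}
\end{theorem}
The minimax rate therefore lies between $c\,\omega_r$ and $C\omega_{r_*}$. The noise level $\epsilon$ does not involve $N$ or $T$. By contrast, estimating $\Gamma$ itself costs $\sigma\sqrt{r\max(N,T)}$ in Frobenius norm.

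\begin{remark}
The factor $8000K$ is not optimized, but no single index $j=O(r)$ can serve in both bounds. Take $K=1$, $d=0$, and $X_1=I_{j+1}$, so that $\omega_j=\epsilon$. If $j<2r$, then $\beta$ is not identified. If $j\ge2r$, the minimizer of $s_{r+1}(Y-bX_1)$ has error at most $2|E|_{\op}=O_P(\sigma\sqrt j)$. This is $o_P(\epsilon)$ as $r\to\infty$.
\end{remark}

\subsection{Adaptive rates of convergence}
The next condition involves only observed quantities.
\begin{assumption}\label{as:X}
For some $p\le n$ and $\kappa\in(0,1]$, and for all $b\in\R^K$,
$$|X(b)|_2\le\sqrt{NT}\,|b|,\qquad s_p(X(b))\ge\kappa\sqrt{NT/p}\,|b|.$$
\end{assumption}
We call the design \emph{standard} if, in addition, $p\ge\kappa n$. Suppose, for example, that each regressor is a matrix of rank $o(n)$ and Frobenius norm $O(\sqrt{NT})$, plus Gaussian noise which is iid over $(i,t)$ and has a nonsingular covariance across regressors. After rescaling, the design is then standard with probability approaching 1.

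\begin{theorem}\label{th:adapt}
Let Assumptions \ref{as:E} \eqref{E4} and \ref{as:X} hold. There is an estimator, which uses only the data, $p$, and $\kappa$, with the following property. For all $r\le cp$, $d\ge0$, $\beta$, $\Gamma\in\mathcal G(r,d)$, and $u\ge1$, with probability at least $1-C/u-C/n$,
$$|\widehat\beta-\beta|\le\frac{Cu}{\sqrt{NT}}\left(\frac{\sigma r}{\log(er)}+\frac d{\sqrt p}\right).$$
The constants depend only on $K$, $\kappa$, and $m_4$. Conversely, with Gaussian errors, every estimator has an error of at least $1/1000$ times \eqref{rate} with worst-case probability at least $0.45$.
\end{theorem}
For standard designs the two bounds match. When $d$ is of order $r\sqrt{\max(N,T)}$, the largest order allowed in \cite{BG}, \eqref{rate} is $r/n$. Their most favorable rate is thus optimal in that case, and it is attainable without small operator norms of the regressors. When $d=0$, we improve that rate by the factor $\sqrt{\max(N,T)/n}\,\log(er)$. In particular, $\beta$ can be estimated consistently when $N=T$ and the rank is a small fixed fraction of $N$.

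\subsection{Dependent errors}
\begin{theorem}\label{th:dep}
Let Assumption \ref{as:X} hold with $p\ge\kappa n$, let $\alpha\in(0,1)$, and let $r\le cn$. There is an estimator, which uses $\sigma$ and $\alpha$ but neither $r$ nor $d$, such that under Assumption \ref{as:E} \eqref{ED}, for all $\beta$ and $\Gamma\in\mathcal G(r,d)$, with probability at least $1-\alpha$,
$$|\widehat\beta-\beta|\le\frac C{\sqrt{NT}}\left(\sigma r+\frac d{\sqrt n}\right).$$
The constants depend only on $K$, $\kappa$, and $\alpha$. Conversely, if $|b|\le c(\sigma r+d/\sqrt n)/\sqrt{NT}$, then $\beta$ and $\beta+b$ generate the same law of $Y$ for suitable laws of $\Gamma$ on $\mathcal G(r,d)$ and suitable errors satisfying \eqref{ED}.
\end{theorem}
For fixed $r$ and $d=0$, this gives $1/\sqrt{NT}$ in place of the rate $1/n$ of \cite{AWZ}. When $N$ and $T$ are of different orders, it requires the operator norm bound on the $n\times n$ compressions of $E$, and not only on $E$ itself. The converse shows that under unknown dependence the logarithm is lost through a failure of identification.

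\section*{Appendix}

\subsubsection*{Proof of Proposition \ref{p:det}}
Constants depend only on $r'$, and $\Lambda$ is taken large. Write $M=A+\Delta$ with $\rank A\le r'$ and $|\Delta|_2\le\theta/\Lambda$. We have $|D|_2=1$ and $|D|_{\op}\le1/\Lambda$. Let $\mathbf m(B)$ be the vector of all minors of a square matrix $B$, including the empty minor $1$. By the Cauchy--Binet formula, $|\mathbf m(B)|_2^2=\det(I+B^\top B)$.

\emph{Step 1: the low-rank part.} Each minor of $B_x(A)$ is a polynomial in $x$ of degree at most $r'$. So $P(x)=\exp\Theta_x(A)$ is a positive polynomial of degree at most $2r'$. At most $8r'$ integers lie at distance less than 2 from one of its complex roots. For every other integer $x$, each linear factor changes by a ratio in $[1/2,3/2]$ between $x$ and $x+1$, so $|\log(P(x+1)/P(x))|\le2r'$. These integers form a majority of $\{0,\dots,16r'\}$, whence $|S(A)|\le2r'$.

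\emph{Step 2: the signal.} Let $e\in\{0,1,-1\}$, $0\le x\le16r'+1$, and $F=xaU^\top(\Delta+eZ)V/\theta$. Then $|F|_2\le C$ and $|F|_{\op}\le C/\Lambda$. With $\mathcal R(B)=(I+B^\top B)^{-1}B^\top$,
$$\Theta_x(M+eZ)-\Theta_x(A)=2\int_0^1\tr\left(\mathcal R(B_x(A)+tF)F\right)dt.$$
The matrix $\mathcal R(B)$ has operator norm at most $1/2$. It is a block of the resolvent at $\ii$ of $\left(\begin{smallmatrix}0&B\\B^\top&0\end{smallmatrix}\right)$. Replacing $B_x(A)$ by $D^{-1}$ therefore changes $\mathcal R$ by a matrix of rank at most $2r'$ and norm at most 1, and changes the trace by at most $C/\Lambda$.

For $B=D^{-1}+tF$, we have $|B^{-1}|_{\op}\le2/\Lambda$, $B^{-1}-D=-tB^{-1}FD$, and $\mathcal R(B)=(I+B^{-1}(B^{-1})^\top)^{-1}B^{-1}$. Thus $|B^{-1}-D|_2\le C/\Lambda$ and $|\mathcal R(B)-D|_2\le C/\Lambda$. Since $|\tr(DF)-xae|\le C/\Lambda$, we obtain, for large $\Lambda$,
\begin{equation}\label{signal}
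|\Theta_x(M+eZ)-\Theta_x(A)-2xae|\le1/2.
\end{equation}

\emph{Step 3: the noise.} Let $B=B_x(M+eZ)$. It differs from $D^{-1}+F$ by a matrix of rank at most $r'$. By Weyl's inequality,
$$\mu:=\tr(I+B^\top B)^{-1}\le r'+|(D^{-1}+F)^{-1}|_2^2\le r'+2.$$
Changing one entry of $E$ is a rank-one perturbation, so $\mathbf m(B_x(M+eZ+E))$ is affine in each entry of $E$. Products of distinct entries are orthogonal. Hence its mean is $\mathbf m(B)$, and its total variance is a nondecreasing function of the variances of the entries alone. It suffices to bound this total variance for $\mathbf m(B+sG)$, where $s=xa\sigma/\theta$.

Distinct minors of $G$ are orthogonal, and those of order $j$ have second moment $j!$. A minor of $B$ which omits $J$ rows and $J$ columns can be enlarged by $j$ rows and $j$ columns in $\binom Jj^2$ ways. The Laplace expansion thus gives
$$\frac{\E|\mathbf m(B+sG)-\mathbf m(B)|_2^2}{|\mathbf m(B)|_2^2}=\sum_{j\ge1}s^{2j}j!\,\E\binom Jj^2,$$
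where $J$ is now the number of rows omitted by a minor drawn with probability proportional to its square. By Cauchy--Binet, $J$ is a sum of independent Bernoulli variables with means $1/(1+s_l(B)^2)$. So $\E\binom Jj\le\mu^j/j!$. Counting pairs of subsets by their union gives $\binom Jj^2=\sum_{l=0}^j\binom{j+l}j\binom jl\binom J{j+l}$. Therefore $j!\,\E\binom Jj^2\le\mu^j(1+\mu)^j$.

We can assume that $\sigma/\theta$ is small, since otherwise the claim is trivial. The series is then at most $C\sigma^2/\theta^2$. By Markov's inequality, with probability at least $1-C\sigma^2/\theta^2$, the error changes $|\mathbf m|_2$ by a factor in $[4/5,6/5]$ for all the integers $x$ and all $e$. It then changes each $\Theta_x$ by at most $1/2$. With \eqref{signal} and Step 1, this yields $|S(M+eZ+E)-2ae|\le2r'+2<a$, and the test is correct. \hfill$\Box$

\subsubsection*{Proof of Proposition \ref{p:spec}}
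Let $\phi$ be $f$ or $\psi$. By interlacing and Lidskii's inequality, adding a Hermitian $H'$ to a Hermitian $H$ changes $\tr\phi(H)$ by at most $\min(2\pi\rank H',|H'|_*)$. Since $M$ is negligible, for every Hermitian $H$,
\begin{equation}\label{pert}
|\tr\phi(H+\HH(M))-\tr\phi(H)|\le4\pi k/800+k/30\le k/20.
\end{equation}
Under the conditions of (c), $\tr\psi(\HH(eZ+E))=ek+\tr\HH(E)$ for $e\in\{0,1,-1\}$. So (c) follows from \eqref{pert}.

\emph{Step 1: Gaussian means.} The map $A\mapsto\zeta A+\bar\zeta A^\top$ is unitary on $\mathbb C^{p\times p}$, because its eigenvalues are $1$ and $\ii$. Hence, if $G'$ is an independent copy of $G$,
\begin{equation}\label{circ}
\HH(G')+\ii\HH(G)\overset{d}{=}\sqrt2\,W^{1/2}\mathbf GW^{1/2},
\end{equation}
where $\mathbf G$ has iid standard complex Gaussian entries. This law is invariant under multiplication by a complex number of modulus 1. By the mean value property, for Gaussian errors and $v\le\sigma^2$,
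$$\E S_v(R+E)=m_v(R):=\E\tr f(\HH(R)+\Xi),\qquad\Xi=\sqrt{\sigma^2-v}\,\HH(G).$$
By symmetry, $m_v(0)=0$ and $m_v(-Z)=-m_v(Z)$. Moreover, $\E(\Xi^2)_{jj}=(\sigma^2-v)w_j|w|_1$ and $f'(x)\ge1-x^2/12$. If $(\sigma^2-v)|w|_\infty|w|_1\le1$, then
$$m_v(Z)=\int_0^1\E\tr\left(\HH(Z)f'(t\HH(Z)+\Xi)\right)dt\ge\sum_jw_jz_j\left(1-\frac2{12}\right)\ge\frac k2.$$
With \eqref{pert}, we obtain $|m_v(M)|\le k/20$ for all $v\le\sigma^2$, and $|m_v(M\pm Z)|\ge9k/20$ for $v$ as above.

So test (a) is correct if its two statistics are within $k/10$ of $m_{\sigma^2}$. For test (b), let $v_*$ be the last grid point not exceeding $\sigma^2$. Suppose that $S_v(M+E)$ is within $k/10$ of $m_v(M)$ at all grid points $v\le v_*$, and that the other statistic is within $k/10$ of $m_{v_*}(M\pm Z)$ at $v_*$. The search then stops by $v_*$, and the test is correct. These are at most $2+\ell^2$ events. By Markov's inequality, it remains to prove, for every nonrandom $R$ and the relevant $v$, that
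\begin{equation}\label{mse}
\E\left(S_v(R+E)-m_v(R)\right)^2\le C\ell^2e^{9\ell}.
\end{equation}

\emph{Step 2: proof of \eqref{mse} in case (a).} Let $H=\HH(R)$ and $\Omega=\sqrt2\,\sigma W^{1/2}\mathbf GW^{1/2}$. For $|s|\le1$, the Dyson expansion reads
$$\tr e^{\ii s(H+\Omega)}-\tr e^{\ii sH}=\sum_{j\ge1}\frac{(\ii s\sqrt2)^j}{j!}T_j.$$
Here $T_j$ is an average over a simplex of terms $\tr(Q_1\mathbf G\cdots Q_j\mathbf G)$, where each $Q_l$ has the form $\sigma W^{1/2}OW^{1/2}$ with $O$ unitary. We have $|Q_l|_{\op}^2\le\ell$. Since $2w_aw_b\le w_a^2+w_b^2$, we also have $|Q_l|_2\le\sigma|w|_2\le\ell$.

Let $\gamma$ be the cycle $l\mapsto l+1$ modulo $j$. By Wick's formula, $\E|\tr(Q_1\mathbf G\cdots Q_j\mathbf G)|^2$ is a sum over permutations $\pi$ of $\{1,\dots,j\}$. The term of $\pi$ is the product, over the cycles $(l,l',\dots)$ of $\gamma\pi^{-1}\gamma^{-1}\pi$, of $\tr(Q_lQ_{\pi(l)}^*Q_{l'}Q_{\pi(l')}^*\cdots)$. A cycle of length $L$ contributes at most $\ell^2\ell^{L-1}$ in modulus.

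The map $\pi\mapsto\gamma\pi^{-1}\gamma^{-1}\pi$ is at most $j$-to-one, because the centralizer of $\gamma$ has $j$ elements. Also, the sum of $\ell^{\#\text{cycles}}$ over all permutations is $\ell(\ell+1)\cdots(\ell+j-1)$. Therefore
$$\E|T_j|^2\le j\,\ell^{j+1}(\ell+1)\cdots(\ell+j-1)\le j!\,\ell^{j+1}2^{\ell+j}.$$
The $T_j$ are orthogonal, by invariance under multiplication of $\mathbf G$ by a phase. It follows that
$$\E\left|\tr e^{\ii s(H+\Omega)}-\tr e^{\ii sH}\right|^2\le s^2\,2^\ell\ell\,(e^{4\ell}-1)\le4s^2\ell^2e^{5\ell}.$$
Now \eqref{f}, \eqref{circ}, and the inequalities of Minkowski and Jensen give \eqref{mse}.

\emph{Step 3: proof of \eqref{mse} in case (b).} Let $x_i$ and $y_t$ be the rows of $UW^{1/2}$ and $VW^{1/2}$, viewed as columns, and let $a_{it}=|x_i|_2|y_t|_2$. We have $|x_i|_2^2\le|w|_\infty$ and $\sum_i|x_i|_2^2\le p|w|_\infty$, and likewise for $y_t$. Hence, for every matrix $Q$,
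\begin{equation}\label{sums}
\sigma^4\sum_{i,t}a_{it}^4\le\ell^4,\qquad\sigma^2\sum_{i,t}|x_i^\top Qy_t|^2=\sigma^2|W^{1/2}QW^{1/2}|_2^2\le\ell^2|Q|_{\op}^2.
\end{equation}
Write $\partial_{it}$ for the derivative in the entry $(i,t)$, and $B=\zeta x_iy_t^\top+\bar\zeta y_tx_i^\top$. By \eqref{f} and Duhamel's formula, $\partial_{it}^jS_v(R)$ is an average of the terms $(\ii s)^{j-1}\tr(BQ_1\cdots BQ_j)$, where
$$Q_l=\exp\left(u_ls\left(\ii\HH(R)-\sqrt v\,\HH(G)\right)\right),\qquad u_l\ge0,\quad\sum_lu_l=1.$$
The $Q_l$ do not depend on $(i,t)$. Whatever $R$ is, $\prod_l|Q_l|_{\op}\le\exp(\sqrt v\,|\HH(G)|_{\op})$. By Gaussian concentration, the right side has expectation at most $\exp(2\sqrt2\ell+\ell^2/p)\le e^{4\ell}$.

For $j=3$, the trace expands into eight products of three bilinear forms, and each product contains a form which pairs $x_i$ with $y_t$. Using \eqref{sums} and the Cauchy--Schwarz inequality, we obtain, uniformly in $R$ and for $j\le4$,
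\begin{equation}\label{der}
|\partial_{it}^jS_v|\le Ca_{it}^je^{4\ell},\qquad\sigma^2\sum_{i,t}(\partial_{it}S_v)^2\le C\ell^2e^{8\ell},\qquad\sigma^3\sum_{i,t}|\partial_{it}^3S_v|\le C\ell^3e^{4\ell}.
\end{equation}
Apply the Efron--Stein inequality, setting one entry of $E$ to zero at a time. A Taylor expansion gives
$$\mathrm{Var}\,S_v(R+E)\le C\sum_{i,t}\left(\sigma^2\E(\partial_{it}S_v)^2+\sigma^4\sup|\partial_{it}^2S_v|^2\right)\le C(\ell^2+\ell^4)e^{8\ell}.$$

For the bias, we interpolate as in \cite{LP}. A Taylor expansion at zero shows that, for $\xi=E_{it}$ and a smooth $g$,
$$\E[\xi g(\xi)]=\sigma^2\E g'(\xi)+\tfrac12\E[\xi^3]\,\E g''(\xi)+O(m_4\sigma^4\sup|g'''|).$$
Differentiate $\E S_v(R+E\cos u+\sigma G'\sin u)$ in $u\in[0,\pi/2]$. Use this expansion for $E$ and Gaussian integration by parts for $G'$. The terms with second derivatives cancel. By \eqref{sums} and \eqref{der}, the rest is at most $C(\ell^3+\ell^4)e^{4\ell}$. At $u=\pi/2$ the expectation is $m_v(R)$, so \eqref{mse} follows. \hfill$\Box$

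\subsubsection*{Proof of Proposition \ref{p:sigma}}
Write $Y_0=\Gamma_0^l+\Gamma_0^d+E_0$ for the terms coming from \eqref{model}. The columns of $Y_0$ are independent. Given the others, the squared distance from one column to their span is a quadratic form in independent variables. Its mean $\mu$ is at least $4q\sigma^2$ and its variance is at most $C\sigma^2\mu$. So it is below $2q\sigma^2$ with probability at most $C/q$. By Markov's inequality, with probability at least $1-C/q$, there are $2q$ columns for which it is at least $2q\sigma^2$.

Let $A$ be the submatrix of these columns. Deleting columns only increases the distances. For a matrix of full column rank, $\sum_js_j^{-2}$ equals the sum of the inverse squared distances from each column to the span of the others (see \cite{TaoVu}). Thus $q\,s_q(A)^{-2}\le\sigma^{-2}$, and $\widehat\sigma\ge\sigma$.

With $j=\lceil q/4\rceil$, Weyl's inequality gives $s_q(Y_0)\le|E_0|_2/\sqrt j+d/j$. By Chebyshev's inequality, $|E_0|_2\le8q\sigma$ with probability at least $1-C/q^2$. This gives the upper bound. \hfill$\Box$

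\subsubsection*{A lemma on the regressors}
\begin{lemma}\label{l:basis}
Let $1\le j\le n$.
\begin{enumerate}[\textup{(}i\textup{)}]
\item There are at most $J=(j+1)^K$ pairs of frames $(U_l,V_l)$ with $j$ columns with the following property. For every $b$, one of the matrices $A=U_l^\top X(b)V_l$ satisfies $s_j(A)\ge s_j(X(b))/J$ and, if $j\ge8$ is even, $s_{j/2}(A)\ge2^{-K}s_j(X(b))$.
\item If $\rank X(b)>j$ for all $b\ne0$, then, after a linear change of coordinates in $\R^K$,
$$|b|\le\delta_j(X(b))\quad\text{and}\quad\delta_{Kj}(X(b))\le K|b|\qquad\text{for all }b.$$
The same holds with $\tau$ in place of $\delta$.
\end{enumerate}
\end{lemma}
\noindent{\bf Proof.} We use Auerbach's argument. A compact subset of a finite-dimensional space contains a basis of its span in which all its elements have coordinates in $[-1,1]$. To see this, maximize the absolute value of the determinant and use Cramer's rule.

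For (i), apply this to the polynomials $b\mapsto\det(U^\top X(b)V)$, whose span has dimension at most $J$. Compare with the top singular frames of $X(b)$. Then one of the selected matrices $A$ satisfies $\prod_{l\le j}s_l(A)\ge J^{-1}\prod_{l\le j}s_l(X(b))$. We can assume that $s_j(X(b))>0$. All the ratios $s_l(A)/s_l(X(b))$ are at most 1, which gives the first claim. The last $j/2$ of them are at most $s_{j/2}(A)/s_j(X(b))$, and $J^{2/j}\le2^K$, which gives the second.

For (ii), apply the argument to the compact set $\{b:\delta_j(X(b))\le1\}$, and use homogeneity and \eqref{subadd}. \hfill$\Box$

\subsubsection*{Proof of Theorem \ref{th:fixed}}
(i) The bound on $\tau_{2r}(X(\widehat\beta-\beta))$ does not depend on the coordinates. So we use those of Lemma \ref{l:basis} (ii) for $\tau_{2r}$. Take the frames of Lemma \ref{l:basis} (i) with $j=2r+1$. Put $r'=(2K+1)r$ and $j_0=(2K+2)r$, and take $\Lambda$ from Proposition \ref{p:det}. The levels are all $h\in2^{\mathbb Z}$. We use the determinant test with
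$$\DD_h=\left\{g\in\eta h\mathbb Z^K:\ |g|\le3h,\ \tau_{j_0}(X(g))\ge\frac h2,\ s_{j_0+1}(X(g))\le\frac h{2\Lambda}\right\}.$$
To pass level $h$, a point $b$ must also satisfy $s_{r+1}(U_l^\top(Y-X(b))V_l)\le\eta h$ for all $l$. The constant $\eta$ is small and depends on $K$ and $r$.

Suppose that $b$ and $b'$ pass level $h$, and that $Z_0=X(b-b')$ satisfies $h\le\tau_{2r}(Z_0)<2h$. Then $|b-b'|<2h$. By Weyl's inequality and the lemma, $s_{2r+1}(Z_0)\le2J\eta h$. Let $Z=X([b]_h-[b']_h)$, so that $\tau_{2Kr}(Z-Z_0)\le K\eta h$. We obtain
\begin{align*}
s_{j_0+1}(Z)&\le(2J+K)\eta h,\\
\tau_{j_0}(Z)&\ge\tau_{j_0+2Kr}(Z_0)-K\eta h\ge h-\left(2J\sqrt{4Kr}+K\right)\eta h.
\end{align*}
For small $\eta$, this contradicts \eqref{exclude}. Hence any two points of $\CC_h$ satisfy $\tau_{2r}(X(b-b'))<h$. In particular, $\tau_{2r}(X(\widehat\beta-\beta))\le h$ whenever $\beta\in\CC_h$.

Let $h\ge C_0|\Gamma^d|_2$ with $C_0$ large. The matrix \eqref{M} satisfies $\tau_{r'}(M)\le|\Gamma^d|_2+K\eta h\le h/(2\Lambda)$. Also,
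$$s_{r+1}(U_l^\top(\Gamma+E)V_l)\le|\Gamma^d|_2+|U_l^\top EV_l|_2.$$
By Proposition \ref{p:det} and Markov's inequality, $\beta$ fails level $h$ with probability at most $C\sigma^2/h^2$. Summing over the levels $h\ge u\sigma/2+C_0|\Gamma^d|_2$ proves (i).

(ii) Choose $b$ with $|b|=\sigma/(2\underline\tau)$ and $\tau_{2r}(X(b))=\sigma/2$. Write $X(b)=A_0-A_1+F$ with $A_0,A_1$ of rank at most $r$ and $|F|_2=\sigma/2$. The laws of $Y$ under $(\beta,A_0)$ and $(\beta+b,A_1)$ are at total variation distance at most $1/(2\sqrt{2\pi})<0.2$. Le Cam's two-point bound concludes. \hfill$\Box$

\subsubsection*{Proof of Theorem \ref{th:all} \textup{(i)}}
Constants depend on $K$ and $\alpha$. Since $\omega_{r_*}<\infty$, we have $\rank X(b)>r_*$ for all $b\ne0$. We use the frames and coordinates of Lemma \ref{l:basis} with $j=8r$ and the function $\delta_{8r}$.

\emph{Step 1: localization.} To pass any level, $b$ must satisfy
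\begin{equation}\label{loc}
s_{2r}(U_l^\top(Y-X(b))V_l)\le C_1\sigma\sqrt r+d/r\quad\text{for all }l.
\end{equation}
We have $s_{2r}(\Gamma)\le d/r$ and $\PP(|U_l^\top EV_l|_{\op}>\sigma(2\sqrt{8r}+t))\le e^{-t^2/2}$. There are at most $(8r+1)^K$ pairs of frames. So, for large $C_1$, $\beta$ satisfies \eqref{loc} with probability at least $1-\alpha/2$.

If $b$ and $b'$ satisfy \eqref{loc}, the lemma shows that $Z_0=X(b-b')$ has $s_{8r}(Z_0)\le C(\sigma\sqrt r+d/r)$. The part of $Z_0$ with singular values of index in $(8r,r_*]$ is then the sum of a matrix of Frobenius norm at most $C\sigma r$ and one of nuclear norm at most $Cd$. Hence
\begin{equation}\label{reg}
|b-b'|\le\delta_{8r}(Z_0)\le\delta_{r_*}(Z_0)+C_2\log(er).
\end{equation}

\emph{Step 2: the tests.} Put $k=800(8K+1)r$, so that $k+8Kr\le r_*$, and put $\eta=1/(300K)$. The levels are $h_0,2h_0,\dots$, with $h_0\ge300$, and
$$\DD_h=\left\{g\in\eta h\mathbb Z^K:\ |g|\le(3+C_2)h\log(er),\ \delta_k(X(g))\ge h/2\right\}.$$
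Suppose that $b$ and $b'$ pass level $h$ and that $h\le\delta_{r_*}(Z_0)<2h$. By \eqref{subadd}, $\delta_k(X([b]_h-[b']_h))\ge h-K\eta h\ge h/2$. Together with \eqref{reg}, this contradicts \eqref{exclude}. So $\delta_{r_*}(X(\widehat\beta-\beta))\le h_0$ whenever $\beta\in\CC_{h_0}$.

We now construct a weight of mass $k$ for each $Z$ with $\delta_k(Z)\ge h/2$. The vector $(z_{k+j})_{j\le n}$ lies outside $h/3$ times the sum of the $\ell_1$ ball of radius $d$ and the $\ell_2$ ball of radius $\epsilon$. By separation and rearrangement, there is a nonincreasing $w'\in[0,\infty)^n$ with
$$\sum_jw_j'z_{k+j}>\frac h3\left(d|w'|_\infty+\epsilon|w'|_2\right)=k.$$
Let $w''$ be obtained by replacing the first $k$ coordinates of $w'$ by their mean $\bar w$. Neither norm increases, and $|w''|_\infty=\bar w\le|w'|_2/\sqrt k$.

We claim that $\sum_j\min(w_j''z_j,1)\ge k$. This is clear if $\bar wz_k\ge1$. Otherwise, the sum is at least $k\bar wz_k+\sum_{j>k}w_j'z_j\ge\sum_jw_j'z_{k+j}>k$. Decreasing the coordinates of $w''$, we thus obtain a weight $w$ of mass $k$ with
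$$d|w|_\infty+\epsilon|w|_2\le\frac{3k}h,\qquad\sigma|w|_2\le\ell:=\frac{3k\log(er)}{rh},\qquad\sigma^2|w|_\infty^2\le\frac{\ell^2}k\le\ell.$$
We use test (a) with this weight.

\emph{Step 3: the probability of error.} The matrix \eqref{M} is $A+B$, with $\rank A\le(8K+1)r=k/800$ and $\|B\|\le1+K\eta h\le h/150$. By \eqref{holder}, $|\HH(B)|_*\le\sqrt2(h/150)(3k/h)\le k/30$. So $M$ is negligible. Since $\#\DD_h\le C\log^K(er)$, Proposition \ref{p:spec} (a) bounds the probability that a test at level $h$ rejects $[\beta]_h$ by
$$C\,\frac{\log^{K+2}(er)}{h^2r^2}\,(er)^{30k/(rh)}.$$
This is at most $C/h^2$ when $h\ge30k/r=24000(8K+1)$. For large $h_0$, the sum over the levels is at most $\alpha/2$. \hfill$\Box$

\subsubsection*{Proof of Theorem \ref{th:all} \textup{(ii)}}
By scaling, let $\sigma=1$. Write $X(b)=A_0-A_1+B+F$, where $A_0,A_1$ have rank at most $\lceil r/2\rceil$, $|B|_*\le d$, and $|F|_2\le\epsilon/400$. We hide $F$ in a random matrix of rank at most $r/2$.

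Let $F=\sum_jf_ju_jv_j^\top$ be a singular value decomposition, and let $e_j$ be independent random signs. The matrix
$$\xi=\Big(\sum_j\sqrt{f_j}\,e_ju_j\Big)\Big(\sum_j\sqrt{f_j}\,e_jv_j\Big)^\top$$
has rank at most one and mean $F$. For an independent copy $\xi'$, we have $\langle\xi,\xi'\rangle=(\sum_jf_je_je_j')^2$. Khintchine's inequality gives $\E\langle\xi,\xi'\rangle^j\le2^jj!\,|F|_2^{2j}$.

Let $L=\lceil\log(er)\rceil$ and $a=50L/r$, so that $a|F|_2\le1/4$. Bernstein's inequality states that $|P'(0)|\le(L/a)\max_{[-a,a]}|P|$ for polynomials $P$ of degree at most $L$. By the Hahn--Banach theorem, there is a signed measure $\nu=\nu_+-\nu_-$ on $[-a,a]$, of total variation at most $L/a=r/50$, such that $\int P\,d\nu=P'(0)$ for these polynomials. Its moments $\nu_j$ satisfy $\nu_0=0$, $\nu_1=1$, $\nu_2=\dots=\nu_L=0$, and $|\nu_j|\le a^jr/50$.

For $t\in[0,1]$, let $\Xi_t$ be the sum of $x\xi$ over a Poisson process of pairs $(x,\xi)$. Its intensity is the product of $t\nu_++(1-t)\nu_-$ and the law of $\xi$. Let $p_t$ be the density of $(1-t)F+\Xi_t+E$, and let $\varphi$ be the density of $E$. Differentiating the characteristic function shows that $\partial_tp_t$ is the convolution of the law of $(1-t)F+\Xi_t$ with
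$$g(y)=\int\E\,\varphi(y-x\xi)\,d\nu(x)-\langle y,F\rangle\varphi(y).$$
The identity $\int\varphi(y-A)\varphi(y-A')/\varphi(y)\,dy=e^{\langle A,A'\rangle}$ gives
$$\Big(\int|g|\Big)^2\le\int\frac{g^2}\varphi=\sum_{j\ge0}\frac{\nu_j^2\,\E\langle\xi,\xi'\rangle^j}{j!}-|F|_2^2\le\Big(\frac r{50}\Big)^2\sum_{j>L}8^{-j}\le10^{-4}.$$
So $F+\Xi_0+E$ and $\Xi_1+E$ are at total variation distance at most $0.005$.

By Markov's inequality, each Poisson process has more than $r/2$ points with probability at most $1/25$. On that event, replace its sum by $0$. Then $\Gamma_0=A_0+B+\Xi_1$ and $\Gamma_1=A_1+\Xi_0$ take values in $\mathcal G(r,d)$. The laws of $Y$ under $(\beta,\Gamma_0)$ and $(\beta+b,\Gamma_1)$ are at total variation distance less than $0.1$. Le Cam's bound for these two mixtures gives the result. \hfill$\Box$

\subsubsection*{Proof of Theorem \ref{th:adapt}}
First fix a nonrandom $\bar\sigma\ge\sigma$. Put $\eta=\kappa/200$, and take
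$$h=\frac{2\bar\sigma x}{\kappa\sqrt{NT}},\quad x=1,2,4,\dots,\qquad\DD_h=\{g\in\eta h\mathbb Z^K:\ h/2\le|g|\le3h\}.$$
By \eqref{exclude}, $|\widehat\beta-\beta|\le h$ whenever $\beta\in\CC_h$. For a test at level $h$, Assumption \ref{as:X} gives $z_p\ge\bar\sigma x/\sqrt p$. We use test (b) with
$$k=\min\left(p,\ \frac{x\log(ex)}{10}\right),\qquad w_j=\frac k{pz_j}\le\frac k{\bar\sigma x\sqrt p}\quad(j\le p).$$
By \eqref{holder},
$$|\HH(X(\beta-[\beta]_h))|_*\le\frac{2\sqrt2\,\eta k}\kappa\le\frac k{60},\qquad|\HH(\Gamma^d)|_*\le\frac{\sqrt2\,kd}{\bar\sigma x\sqrt p}.$$
Let $x_0=C_0(r/\log(er)+d/(\bar\sigma\sqrt p))$ with $C_0$ large. If $r\le p/800$ and $x\ge x_0$, then $k\ge800r$ and the last bound is at most $k/60$. So \eqref{M} is negligible.

Proposition \ref{p:spec} (b) applies with $\ell=\sigma k/(\bar\sigma x)\le\min(p,\log(ex)/10)$. It shows that $\beta$ fails the level with probability at most $C(\sigma/\bar\sigma)^2/x$. Summing over $x\ge ux_0$, we obtain, with probability at least $1-C(\sigma/\bar\sigma)^2/u$,
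$$|\widehat\beta-\beta|\le\frac{Cu}{\sqrt{NT}}\left(\frac{\bar\sigma r}{\log(er)}+\frac d{\sqrt p}\right).$$
By a union bound, this holds for all $\bar\sigma\in2^{\mathbb Z}$ with $\bar\sigma\ge\sigma$ at once, with probability at least $1-C/u$. The final estimator uses the smallest power of 2 which is at least $\widehat\sigma$, and is $0$ if $\widehat\sigma=0$. Proposition \ref{p:sigma} and the inequality $rd/n^{3/2}\le d/\sqrt p$ give the upper bound.

For the converse, $|X(b)|_*\le\sqrt n\,|X(b)|_2\le\sqrt{nNT}\,|b|$. Splitting $X(b)$ into two proportional parts shows that $\|X(b)\|\le1$ whenever $|b|$ is at most \eqref{rate}. Now apply Theorem \ref{th:all} (ii). \hfill$\Box$

\subsubsection*{Proof of Theorem \ref{th:dep}}
Use the construction of the previous proof with $\bar\sigma=\sigma$, test (c), and $k=\min(p,c_1x)$. The same computations show that \eqref{M} is negligible when $x\ge x_0=C_0(r+d/(\sigma\sqrt n))$, where $C_0$ depends on $c_1$.

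The set $\DD_h/h$ does not depend on $h$. So we can choose the frames of all tests at all levels from one collection of at most $(6/\eta+1)^K$ pairs. By Markov's inequality, with probability at least $1-\alpha/2$, all these pairs satisfy $|U^\top EV|_{\op}\le C\sigma\sqrt n$. Since $|w|_\infty\le c_1/(\sigma\sqrt p)$ and $p\ge\kappa n$, a small $c_1$ then ensures that $|\HH(E)|_{\op}\le1$ in every test.

Moreover, $\E(\tr\HH(E))^2\le\sigma^2|w|_2^2\le k^2/x^2$. So $|\tr\HH(E)|>k/10$ has probability at most $100/x^2$. Summing over the tests involving $[\beta]_h$ and over $x\ge x_0$ gives at most $\alpha/2$ for large $C_0$. Proposition \ref{p:spec} (c) yields the upper bound.

For the converse, split $X(b)=B+F$ with $|B|_*\le d$ and $|F|_2\le c\sigma r$. Let $F_1$ be the part of $F$ with the $r$ largest singular values, and write $F-F_1=UDV^\top$ for the rest. Then $\tr D\le c\sigma r\sqrt n$ and $|D|_{\op}\le c\sigma\sqrt r$. With $G$ having $r$ columns, put
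$$\Xi=r^{-1}UD^{1/2}GG^\top D^{1/2}V^\top.$$
This matrix has rank at most $r$ and mean $F-F_1$. We have
$$\mathrm{Var}\langle A,\Xi\rangle\le\frac2r|D|_{\op}^2|A|_2^2\le2c^2\sigma^2|A|_2^2.$$
By Chevet's inequality and Gaussian concentration,
$$\E|\Xi|_{\op}\le\frac Cr\left(\tr D+r|D|_{\op}\right)\le Cc\,\sigma\sqrt n.$$
For small $c$, $\Xi-\E\Xi$ thus satisfies Assumption \ref{as:E} \eqref{ED}. The two choices $(\beta,\ \Gamma=\Xi+B,\ E=0)$ and $(\beta+b,\ \Gamma=-F_1,\ E=\Xi-\E\Xi)$ both give $Y=X(\beta)+B+\Xi$. \hfill$\Box$

\end{document}
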